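\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcoro}[bigthm]{Corollary}
\newtheorem*{ques}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The initial distance of a K\"ahler-Ricci flow}
\author{Claude}
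\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a positive closed current with zero Lelong numbers in a K\"ahler class. We show that the distances of the K\"ahler-Ricci flow emanating from $T$ converge almost everywhere, as $t\to0$, to an intrinsic semi-distance $d_T$. The convergence is uniform, hence Gromov-Hausdorff, under an optimal condition on the modulus of continuity of the potential. This condition holds whenever $T^n$ has an $L^p$ density, $p>1$. For the untwisted flow this answers a question of Deruelle, Guedj, Guenancia and Zeriahi, and proves the smooth case of a conjecture of Guo, Song and Sturm. For twisted flows we extend the known results, and we show that convergence can fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
When a Ricci flow smooths out a rough space, one expects its distance functions to return to the initial distance as $t\to0$. Results of this kind usually rest on a lower curvature bound, as in the works of Simon \cite{Sim12} and Richard \cite{Ric18}. In K\"ahler geometry the flow can be started from data which carry no curvature information at all.

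Let $(X,\om_X)$ be a connected compact K\"ahler manifold of dimension $n$, let $\eta$ be a smooth closed real $(1,1)$-form, and let $T=\om_X+dd^c\f$ be a positive closed current. Throughout the article \emph{$T$ has zero Lelong numbers}. By \cite{GZ17,DL17}, this is exactly the condition under which the flow
\begin{equation}\label{eq:flow}
\frac{\partial\om_t}{\partial t}=-\Ric(\om_t)+\eta,\qquad \om_t\underset{t\to0}{\longrightarrow}T,
\end{equation}
is smooth for all small $t>0$. The K\"ahler-Ricci flow is the case $\eta=0$. We write $d_t$ for the Riemannian distance of $\om_t$. Deruelle, Guedj, Guenancia and Zeriahi raised the following problem \cite[Questions 1 and 2]{DGGZ}.

\begin{ques}
When does $T$ define a natural semi-distance $d_T$, and when does $(X,d_t)$ converge to $(X,d_T)$ as $t\to0$?
\end{ques}

The answers obtained so far concern currents with a continuous potential such that
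\begin{equation}\label{eq:class}
T^n=e^{\psi_+-\psi_-}\om_X^n,\qquad e^{-\psi_-}\in L^1,
\end{equation}
where $\psi_\pm$ are quasi-plurisubharmonic (qpsh).
\begin{itemize}
\item In \cite{DGGZ}, $d_T$ is defined when $n=1$, and when $T$ has \emph{geometric singularities}, meaning that $\psi_\pm$ are smooth on a dense Zariski open set. Convergence is proved for $\eta=\Ric(\om_X)$, when $n=1$ or when $\psi_\pm$ are smooth outside a finite set. For Ricci flows on surfaces see also \cite{FR26}.
\item When $\psi_+=0$, Guo, Song and Sturm attach to $T$ a canonical RCD distance $d_{\rm RCD}$, and they prove for $\eta=0$ the inequality $\limsup d_t\le d_{\rm RCD}$ \cite[Theorems 1.2 and 1.4]{GSS26}. They conjecture Gromov-Hausdorff convergence, also for klt spaces $X$ \cite[Conjecture 1.2]{GSS26}.
\end{itemize}
The difficult half is the lower bound on $d_t$: one must exclude shortcuts running along the singular set. The same difficulty was recently overcome at the final time of the flow \cite{LTZ26,LZ26}. We prove the lower bound at the initial time with no assumption on $T^n$.

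\subsection{Main results}
We normalize $d^c$ so that, for a K\"ahler form $\om$, the inequality $du\wedge d^cu\le\om$ means $|\nabla u|_\om\le1$.

\begin{defi}
Let $\cL(T)$ be the set of bounded functions $u\in W^{1,2}(X,\R)$ such that $du\wedge d^cu\le T$. We set
\[
d_T(x,y)=\sup\{u(x)-u(y)\;;\;u\in\cL(T)\text{ has Lebesgue points at }x\text{ and }y\},
\]
where $u(x)$ and $u(y)$ are the Lebesgue values.
\end{defi}

The condition $du\wedge d^cu\le T$ is the one defining the complex Sobolev space of Dinh and Sibony \cite{DS06}, and the supremum is modelled on the intrinsic metric of a Dirichlet form \cite{Stu94}. When $d_T$ is a semi-distance, $(X,d_T)$ denotes the associated metric space. Our first result needs no further hypothesis on $T$.

\begin{bigthm}\label{thmA}
Assume $\eta\ge0$, for instance $\eta=0$. There is a set $X_0\subset X$ of full Lebesgue measure on which $d_T$ is a finite semi-distance, and $d_t\to d_T$ as $t\to0$, both pointwise on $X_0\times X_0$ and in $L^2(X\times X)$.
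\end{bigthm}

We call \emph{modulus} a continuous, concave, non-decreasing function $m:\R_+\to\R_+$ with $m(0)=0$ and $m(r)\ge r$. We say that $\f$ has modulus $m$ if $|\f(x)-\f(y)|\le m(d_X(x,y))$, where $d_X$ is the distance of $\om_X$. Consider the condition
\begin{equation}\tag{M}\label{M}
\int_1^{+\infty}\sqrt{\frac{m(e^{-e^s})}{s}}\;ds<+\infty .
\end{equation}
It holds for H\"older moduli. If $m(r)\sim(\log|\log r|)^{-b}$, it holds exactly when $b>1$; for these moduli the continuity of the distance goes back to \cite{GGZ25,Vu23}.

\begin{bigthm}\label{thmB}
Assume $\eta\ge0$.
\begin{enumerate}
\item If $\f$ has a modulus satisfying \eqref{M}, then $d_T$ is a continuous semi-distance and $d_t\to d_T$ uniformly on $X\times X$. In particular $(X,d_t)\to(X,d_T)$ in the Gromov-Hausdorff sense.
\item If $\f$ is H\"older continuous, then moreover $d_t\ge d_T-C\sqrt{t|\log t|}$.
\item Condition \eqref{M} is optimal. If a modulus $m$ violates it, there is a current $T$ whose potential has modulus $m$ and such that $d_T$ takes the value $+\infty$.
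\end{enumerate}
\end{bigthm}

\begin{bigcoro}\label{corC}
Assume that $\eta\ge0$, that $\f$ is continuous, and that $T^n=f\om_X^n$ with $f\in L^p$ for some $p>1$. Then $d_t\to d_T$ uniformly. This applies to every current satisfying \eqref{eq:class}. The limit is the semi-distance of \cite{DGGZ} if $T$ has geometric singularities, and it is $d_{\rm RCD}$ if $\psi_+=0$.
\end{bigcoro}

Thus \cite[Conjecture 1.2]{GSS26} holds when $X$ is smooth. We next allow $\eta$ to have any sign, which includes the choice $\eta=\Ric(\om_X)$ of \cite{DGGZ}. Lelong numbers are normalized by $\nu(\log|z|,0)=1$.

\begin{bigthm}\label{thmD}
Let $\eta$ be arbitrary. Then $d_t\to d_T$ uniformly in each of the following cases.
\begin{enumerate}
\item $\f$ has a modulus satisfying \eqref{M}, and $d_T$ is a distance.
\item $\f$ is $\alpha$-H\"older with $0<\alpha\le1$, and $T\ge e^{\psi}\om_X$ for a qpsh function $\psi$ such that $\nu(\psi,x)<\alpha$ outside a finite set.
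\end{enumerate}
\end{bigthm}

A current satisfying \eqref{eq:class} has a H\"older potential, and $T\ge ce^{\psi_+}\om_X$ for some $c>0$ by \cite[Theorem 3.5]{DGGZ}. Case $(ii)$ therefore extends \cite[Theorem 5.11]{DGGZ}: nothing more is required of $\psi_-$, and $\psi_+$ may have dense poles, provided its large Lelong numbers are isolated. Some hypothesis is needed in Theorem \ref{thmD}.

\begin{bigthm}\label{thmE}
There are a two-dimensional complex torus $X$, a K\"ahler form $\om_X$ and a smooth semipositive form $T\in\{\om_X\}$ such that the flow with $\eta=\Ric(\om_X)$ satisfies
\[
\liminf_{t\to0}\ \sup_{X\times X}(d_T-d_t)>0 .
\]
No sequence $(X,d_{t_j})$ with $t_j\to0$ converges to $(X,d_T)$ in the Gromov-Hausdorff sense.
\end{bigthm}

One problem is left open. We do not prove that $d_T$ always separates points when $T$ has geometric singularities, as is expected in \cite{DGGZ}. By Theorem \ref{thmD}$(i)$, this would give convergence for all such currents and all $\eta$. The current of Theorem \ref{thmE} does not satisfy \eqref{eq:class}, since its density vanishes quadratically along a piece of real hypersurface.

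\subsection{Outline of the paper}
Section \ref{sec:prelim} constructs a regularization of $T$ which respects $\cL(T)$. Section \ref{sec:est} contains the main estimate. We move a Lipschitz function $u$ by the heat equation of the evolving metric; when $\eta\ge0$ this does not increase its Lipschitz constant \cite{MT10}. We then bound $\dot u^2$ in terms of $-\ddot\f_t$, by a variant of an inequality of Bamler and Zhang \cite[Lemma 3.1]{BZ17}. They use their inequality together with an upper bound on the scalar curvature. No such bound is needed here, because $-t\ddot\f_t$ can be integrated explicitly in time, and only the potential remains.

Section \ref{sec:dist} compares $d_T$ with the semi-distance of \cite{DGGZ} and proves the optimality of \eqref{M}. Section \ref{sec:conv} completes the proofs of Theorems \ref{thmA} and \ref{thmB} and of Corollary \ref{corC}. Bounding distances from below by approximating Lipschitz functions is also the strategy of Fong and Liu \cite{FL26}, who use an RCD structure on the limit. Section \ref{sec:twist} proves Theorems \ref{thmD} and \ref{thmE}.

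\section{Preliminaries}\label{sec:prelim}

We set $d^c=i(\bar\partial-\partial)$ and $\Ric(\om)=-dd^c\log\om^n$; other conventions amount to rescaling time and $\eta$. If $g=\om(\cdot,J\cdot)$, then $\tr_\om dd^cu=\Delta_gu$ and $\tr_\om(du\wedge d^cu)=|\nabla u|_g^2$, while $\Ric(\om)(\cdot,J\cdot)$ is twice the Ricci tensor of $g$. Balls, averages and $L^p$ norms refer to $\om_X$, and $dV$ is the probability measure proportional to $\om_X^n$.

\subsection{Two elementary lemmas}

\begin{lem}\label{lem:lelong}
Let $\psi$ be qpsh, with $\nu(\psi,\cdot)<\beta$ on a compact set $K$. There are $r_0,C'>0$ such that for all $x\in K$ and $r<r_0$ one can find $c\ge\beta\log r-C'$ with
$\fint_{B(x,r)}|\psi-c|\le C\beta$. Here $C$ only depends on $(X,\om_X)$.
\end{lem}

\begin{proof}
We may work in finitely many charts, with a plurisubharmonic $\psi$ and Euclidean balls. The function $M(x,r)=\sup_{B(x,r)}\psi$ is continuous in $x$ and convex in $\log r$. Hence $M(x,3r)-M(x,r)$ decreases to $\nu(\psi,x)\log3$ as $r\downarrow0$. By compactness it is smaller than $\beta\log3$ for all $x\in K$ and $r<r_0$. This gives $c:=M(x,3r)\ge\beta\log r-C'$. Pick $y\in\overline B(x,r)$ with $\psi(y)=M(x,r)$. As $B(x,r)\subset B(y,2r)\subset B(x,3r)$, the submean inequality yields
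\[
\fint_{B(x,r)}(c-\psi)\le4^n\fint_{B(y,2r)}(c-\psi)\le4^n(c-M(x,r))\le4^n\beta\log3.\qedhere
\]
\end{proof}

The next fact is well known in the theory of complex Sobolev spaces.

\begin{lem}\label{lem:closed}
Let $T_j\to T$ weakly and let $u_j\in\cL(T_j)$ be uniformly bounded. If $u_j\to u$ almost everywhere, then $u\in\cL(T)$.
\end{lem}

\begin{proof}
The masses of the $T_j$ are bounded, so $u_j\to u$ weakly in $W^{1,2}$. Let $\Theta$ be a smooth positive $(n-1,n-1)$-form. The quadratic form $v\mapsto\int dv\wedge d^cv\wedge\Theta$ is continuous and non-negative, hence weakly lower semicontinuous. Therefore $\int du\wedge d^cu\wedge\Theta\le\lim\int T_j\wedge\Theta=\int T\wedge\Theta$.
\end{proof}

\subsection{Regularization}
We use an intrinsic convolution, in the spirit of \cite{Dem94,BK07}. Fix a smooth function $\chi\ge0$ on $\R$ which is positive on $[0,1/2]$, vanishes on $[1,+\infty)$, and is such that $\rho(z)=\chi(|z|^2)$ has integral $1$ on $\C^n$. Put $\rho_\e=\e^{-2n}\rho(\cdot/\e)$. For small $\e>0$ and $f\in L^1(X)$, set
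\[
R_\e f(x)=\frac{\int_X\chi(d_X(x,y)^2/\e^2)f(y)\,dV(y)}{\int_X\chi(d_X(x,y)^2/\e^2)\,dV(y)},
\qquad
\mathrm{osc}(f,\e)=\sup_{x\in X}\inf_{c\in\R}\fint_{B(x,4\e)}|f-c| .
\]
Fix $x_0\in X$ and holomorphic coordinates $z$ centered at $x_0$ in which $\om_X$ is Euclidean up to $O(|z|^2)$, with bounds independent of $x_0$. In the coordinates $z/\e$, the metric $\e^{-2}\om_X$ is $O(\e^2)$-close to the Euclidean one in every $C^k$ norm on a fixed ball. So are its squared distance and its volume form. In these coordinates the kernels of $R_\e f$ and of $f*\rho_\e$ thus differ by $O(\e^2)$ in $C^2$, and both have integral $1$. It follows that, at $x_0$ and for $k=1,2$,
\begin{equation}\label{eq:kernel}
|D^k(R_\e f-f*\rho_\e)|\le C\e^{2-k}\mathrm{osc}(f,\e),\qquad |D^kR_\e f|\le C\e^{-k}\mathrm{osc}(f,\e).
\end{equation}

\begin{lem}\label{lem:reg}
There are K\"ahler forms $T^\e=\om_X+dd^c\f^\e$, with $\f^\e\to\f$ in $L^1$ as $\e\to0$, such that:
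\begin{enumerate}
\item for every $u\in\cL(T)$, one has $\limsup_{\e\to0}\sup_X|\nabla R_\e u|_{T^\e}\le1$;
\item if $\f$ has modulus $m$, then $|\f^\e-\f|\le Cm(\e)$ and $\f^\e$ has modulus $Cm$;
\item if $T\ge e^\psi\om_X$, then $T^\e\ge C^{-1}\big(\fint_{B(x,\e/4)}e^\psi\big)\,\om_X$ at each point $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\sigma=C_1(\mathrm{osc}(\f,\e)+\e)$ and $\f^\e=(1+\sigma)^{-1}R_\e\f$. Since $\f$ has zero Lelong numbers, Lemma \ref{lem:lelong} shows that $\sigma\to0$. If $C_1$ is large, \eqref{eq:kernel} gives, at $x_0$,
\begin{equation}\label{eq:Teps}
(1+\sigma)T^\e=(1+\sigma)\om_X+dd^cR_\e\f\ \ge\ T*\rho_\e+\e\,\om_X .
\end{equation}
Thus $T^\e$ is K\"ahler and $(iii)$ holds.

Let $u\in\cL(T)$. For a tangent vector $\xi$ we have $(du\wedge d^cu)(\xi,J\xi)=du(\xi)^2+du(J\xi)^2$, which is convex in $du$. Jensen's inequality gives $d(u*\rho_\e)\wedge d^c(u*\rho_\e)\le T*\rho_\e$. By \eqref{eq:kernel}, $dR_\e u$ and $d(u*\rho_\e)$ differ at $x_0$ by at most $C\e\|u\|_\infty$. Hence
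\[
dR_\e u\wedge d^cR_\e u\le(1+\sqrt\e)\,T*\rho_\e+C\e^{3/2}\|u\|_\infty^2\,\om_X\le(1+\sqrt\e)(1+\sigma)T^\e
\]
for small $\e$, by \eqref{eq:Teps}. This proves $(i)$.

If $\f$ has modulus $m$, then $\sigma\le Cm(\e)$ and $|R_\e\f-\f|\le m(\e)$. This gives the first claim of $(ii)$, and the second one at distances $r\ge\e$. For $r\le\e$, use $|\nabla R_\e\f|\le Cm(\e)/\e\le Cm(r)/r$.
\end{proof}

\subsection{The Monge-Amp\`ere flow}
Set $\theta=\eta-\Ric(\om_X)$, and fix $0<t_0\le e^{-2}$ such that $\frac12\om_X\le\om_X+t\theta\le2\om_X$ for $0\le t\le t_0$. The flow \eqref{eq:flow} is given by
\begin{equation}\label{eq:MA}
\om_t=\om_X+t\theta+dd^c\f_t,\qquad \om_t^n=e^{\dot\f_t}\om_X^n .
\end{equation}
We use the following results; see in particular \cite[Theorem B]{DL17}.

\begin{thm}[\cite{ST17,GZ17,DL17}]\label{thm:exist}
Equation \eqref{eq:MA} has a unique smooth solution on $X\times(0,t_0]$ such that $\f_t\to\f$ in $L^1$ as $t\to0$. This convergence is uniform if $\f$ is continuous. If $\f^\e\to\f$ in $L^1$, the flows $\om_t^\e$ starting from $T^\e$ converge to $\om_t$ in $C^\infty(X)$ for each $t\in(0,t_0]$.
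\end{thm}

We call $\om^\e_t=\om_X+t\theta+dd^c\f_t^\e$ the \emph{approximating flows}. They are smooth on $X\times[0,t_0]$.

\section{Estimates along the flow}\label{sec:est}

In this section $\f_t$ is either the flow starting from $T$ or an approximating flow. All constants are independent of $\e$, provided $\e$ is small. We write $\Box=\partial_t-\Delta_{\om_t}$, and we take traces and norms with respect to $\om_t$.

\subsection{Concavity in time}
Differentiating \eqref{eq:MA} gives $\ddot\f=\tr\dot\om$ and $\ddot\om=dd^c\ddot\f$. Therefore
\begin{equation}\label{eq:ddot}
\Box\ddot\f=-|\dot\om|^2\le-\ddot\f^{\,2}/n .
\end{equation}
The maximum principle on $[s,t_0]$, with $s\to0$, yields the classical bound $\ddot\f_t\le n/t$. So $\dot\f_t-n\log t$ is non-increasing. It is uniformly bounded at $t=t_0$ by Theorem \ref{thm:exist}, whence
\begin{equation}\label{eq:dotlow}
\dot\f_t\ge n\log t-C_0 .
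\end{equation}
Consequently $G_t:=\f_t-n(t\log t-t)+C_0t$ is concave and non-decreasing in $t$. Its limit $G_0$ as $t\downarrow0$ equals $\f_0$ almost everywhere, and everywhere if $\f_0$ is continuous. We set
\[
e(x,h)=G_h(x)-G_0(x)+4nh\in(0,+\infty],
\]
which is non-decreasing in $h$. Given a modulus $m$, we also set
\[
E(h)=\inf_{0<r\le1}\big(m(r)+h|\log r|\big).
\]
Since $m(r)\ge r$, we have $E(h)\ge h|\log h|$.

\begin{lem}\label{lem:e}
One has $\int_Xe(\cdot,h)\,dV\le Ch|\log h|$. If $\f$ has modulus $m$, then $e(x,h)\le CE(h)$ and $|\f_h-\f_0|\le CE(h)$ on $X$.
\end{lem}

\begin{proof}
By Jensen's inequality, $\int\dot\f_t\,dV\le\log\int e^{\dot\f_t}dV\le n\log2$. Integrating in $t$ gives the first claim.

Assume that $\f$ has modulus $m$, so that $\f_0$ has modulus $Cm$ by Lemma \ref{lem:reg}. For small $r$ we have $|R_r\f_0-\f_0|\le Cm(r)$ and, by \eqref{eq:kernel}, $dd^cR_r\f_0\le Cr^{-2}\om_X$. At a spatial maximum of $\f_t-R_r\f_0$ we thus have $\om_t\le Cr^{-2}\om_X$, hence $\dot\f_t\le C|\log r|$. The maximum principle gives
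\[
\f_h-\f_0\le C\big(m(r)+h|\log r|\big).
\]
After increasing $C$, this holds for all $r\le1$. Together with \eqref{eq:dotlow}, it proves the remaining claims.
\end{proof}

\subsection{The heat equation}
Fix $B\ge0$ such that $\eta\ge-B\om_X$, taking $B=0$ if $\eta\ge0$, and set $V=B\tr_{\om_t}\om_X$. Let $\Box u=0$. Differentiating $\dot u=\tr dd^cu$ gives
\begin{equation}\label{eq:udot}
\Box\dot u=-\langle\dot\om,dd^cu\rangle .
\end{equation}
In Bochner's formula the Ricci term cancels against the evolution of the metric, so that
\begin{equation}\label{eq:bochner}
\Box|\nabla u|^2=-2|\nabla^2u|^2-\eta(\nabla u,J\nabla u)\le-|dd^cu|^2+V|\nabla u|^2 .
\end{equation}
We used that the eigenvalues of $dd^cu$ are $\nabla^2u(\xi_i,\xi_i)+\nabla^2u(J\xi_i,J\xi_i)$, for a suitable unitary frame $(\xi_i)$.

\begin{prop}\label{prop:key}
Let $0\le s<t\le t_0$, the flow being smooth on $X\times[s,t]$. Assume that a smooth function $w$ on $X\times[s,t]$ satisfies $\Box w\ge V$ and $0\le w\le\kappa\le1/2$. (If $\eta\ge0$, take $w=0$ and $\kappa=0$.) Let $u$ be a smooth solution of $\Box u=0$ on $X\times[s,t]$ with $|\nabla u_s|\le1$. Then $|\nabla u|^2\le(1-\kappa)^{-1}$, and
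\begin{equation}\label{eq:key}
|u_{s+h}(x)-u_{s+h'}(x)|^2\le8\,e(x,h)\log(h/h')
\end{equation}
for all $x\in X$ and $0<h'<h\le t-s$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the maximum of $|\nabla u|^2$ on $X\times[s,t]$. By \eqref{eq:bochner}, $\Box(|\nabla u|^2-\Lambda w)\le0$. Hence $\Lambda\le1+\Lambda\kappa$, which is the first claim. In particular $\Lambda\le2$, so $P=|\nabla u|^2-2w$ satisfies
\[
\Box P\le-|dd^cu|^2,\qquad -1\le P\le1 .
\]
Fix $a>0$ and a sign, and consider
\[
H=\pm\dot u+a\ddot\f+a^{-1}(P-1).
\]
By \eqref{eq:ddot} and \eqref{eq:udot},
\begin{align*}
\Box H&\le|\dot\om|\,|dd^cu|-a|\dot\om|^2-\frac1a|dd^cu|^2\le-\frac a2|\dot\om|^2-\frac1{2a}|dd^cu|^2\\
&\le-\frac{a^2\ddot\f^{\,2}+\dot u^2}{2na}\le-\frac{(\pm\dot u+a\ddot\f)^2}{4na}.
\end{align*}
As $P\le1$, we get $\Box H\le-H^2/(4na)$ wherever $H>0$. Let $\sigma$ denote the time elapsed since $s$. At a positive maximum of $\sigma H$ we have $0\le H-\sigma H^2/(4na)$, hence $\sigma H\le4na$ everywhere. Since $P\ge-1$, this gives
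\[
|\dot u|\le aQ+\frac2a,\qquad\text{where }Q=\frac{4n}{\sigma}-\ddot\f_{s+\sigma}>0 .
\]
This holds for every $a>0$, so $\dot u^2\le8Q$.

Now $\ddot\f\ge\ddot G$. An integration by parts gives
\[
\int_0^h\sigma Q\,d\sigma\le4nh+G_{s+h}-G_s-h\dot G_{s+h}\le4nh+G_h-G_0=e(x,h),
\]
because $G$ is non-decreasing and concave. We conclude by the Cauchy-Schwarz inequality:
\[
\Big(\int_{h'}^h|\dot u|\,d\sigma\Big)^2\le8\int_0^h\sigma Q\,d\sigma\int_{h'}^h\frac{d\sigma}\sigma .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:key}
In the setting of Proposition \ref{prop:key}, the following holds.
\begin{enumerate}
\item $|u_t(x)-u_s(x)|\le\delta_t(x):=3\sum_{k\ge0}\sqrt{e(x,2^{-k}t)}$, and $\|\delta_t\|_{L^2}\le C\sqrt{t|\log t|}$.
\item If $\f$ has a modulus satisfying \eqref{M}, then $|u_t-u_s|\le\gamma(t)$, where $\gamma$ is non-decreasing, independent of $\e$, $s$ and $u$, and $\gamma(t)\to0$ as $t\to0$. If $\f$ is H\"older continuous, one can take $\gamma(t)=C\sqrt{t|\log t|}$.
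\end{enumerate}
\end{cor}

\begin{proof}
For $(i)$, sum \eqref{eq:key} over $h=2h'=2^{-k}(t-s)$ and apply Lemma \ref{lem:e}. If $\f$ is H\"older continuous, then $E(h)\le Ch|\log h|$, so $\delta_t\le C\sqrt{t|\log t|}$ everywhere.

In general, set $\tau_k=\exp(-2^{k+1})$ and $\mu_k=m(\exp(-e^{2^k}))$. By monotonicity, \eqref{M} is equivalent to
\begin{equation}\label{eq:Mdisc}
\sum_{k\ge0}2^{k/2}\sqrt{\mu_k}<+\infty .
\end{equation}
Taking $|\log r|=\tau_k^{-1/2}$ in the definition of $E$ gives $E(\tau_k)\le\mu_k+\sqrt{\tau_k}$. Moreover $\log(\tau_k/\tau_{k+1})=2^{k+1}$. Apply \eqref{eq:key} on the intervals $[\tau_{k+1},\tau_k]\cap(0,t-s]$. We obtain $(ii)$ with
\[
\gamma(t)=C\sum_{k\,:\,\tau_{k+1}<t}2^{k/2}\big(\mu_k+\sqrt{\tau_k}\big)^{1/2},
\]
which is the tail of a convergent series.
\end{proof}

\section{The semi-distance of a current}\label{sec:dist}

\subsection{Geometric singularities}
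Assume that $T$ has geometric singularities. It is then a K\"ahler form $\om$ on a dense Zariski open set $\Omega$. By \cite[Proposition 4.6]{DGGZ}, the geodesic distance of $(\Omega,\om)$ has a continuous extension $\hat d_\om$ to $X\times X$, and $\hat d_\om$ is the semi-distance considered there.

\begin{prop}\label{prop:geom}
One has $d_T=\hat d_\om$.
\end{prop}

\begin{proof}
Any $u\in\cL(T)$ satisfies $|\nabla u|_\om\le1$ almost everywhere on $\Omega$, so it is $1$-Lipschitz on $(\Omega,\om)$. It thus has a continuous representative on $X$ with $|u(x)-u(y)|\le\hat d_\om(x,y)$. Hence $d_T\le\hat d_\om$.

Conversely, $u=\hat d_\om(y,\cdot)$ is continuous on $X$, locally Lipschitz on $\Omega$, and $du\wedge d^cu\le T$ on $\Omega$. In particular $du\in L^2$. In a chart, almost every real line parallel to a coordinate axis avoids $X\setminus\Omega$. Therefore $u\in W^{1,2}(X)$ and $u\in\cL(T)$, which gives $\hat d_\om\le d_T$.
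\end{proof}

\subsection{Optimality of Condition \eqref{M}}

\begin{proof}[Proof of Theorem \ref{thmB}$(iii)$]
Assume that the series \eqref{eq:Mdisc} diverges, and set $b_k=\mu_{k+1}-\mu_{k+2}\ge0$. Since $\sqrt{\mu_{k+1}}\le\sum_{j\ge k}\sqrt{b_j}$, exchanging the sums shows that $\sum2^{k/2}\sqrt{b_k}=+\infty$.

Let $a(s)=2^{-k}b_k$ for $s\in[2^k,2^{k+1})$, $k\ge0$. Let $f:\R\to\R$ be the convex function which tends to $0$ at $+\infty$, is affine on $(-\infty,e]$, and satisfies $f''(\tau)=a(\log\tau)/\tau^2$ for $\tau>e$. If $\log\tau\in[2^k,2^{k+1})$, then
\[
0\le f(\tau)\le\int_{\log\tau}^\infty a(s)\,ds\le\mu_{k+1}\le m(e^{-\tau}).
\]
On the other hand $\int_e^\infty\sqrt{f''}\,d\tau=\sum2^{k/2}\sqrt{b_k}=+\infty$.

The increasing function $F(r)=f(-\log r)$ satisfies $F\le Cm$ on $[0,e]$. By convexity of $f$, we have $rF'(r)\le F(er)\le Cm(r)$ for $r\le1$. Hence $F(r+h)-F(r)\le Cm(h)$ on $[0,1]$. Indeed, for $h\le r$ this follows because $m(r)/r$ is non-increasing, and for $h\ge r$ it follows from $F(2h)\le Cm(h)$.

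Choose a coordinate unit ball centered at $p\in X$, and set $\tau=-\log|z|$. Let $\chi_0$ be a cut-off function supported in this ball and equal to $1$ on $\{\tau\ge1\}$. For small $c>0$, the function $\f=c\chi_0f(\tau)$ has modulus $m$, and
\[
T=\om_X+dd^c\f\ge cf''(\tau)\,d\tau\wedge d^c\tau\ge0 .
\]
For every $N$, the Lipschitz function $u_N=\min\big(N,\int_0^\tau\sqrt{cf''}\big)$, extended by $0$, belongs to $\cL(T)$. It equals $N$ near $p$. Thus $d_T(p,q)=+\infty$ for $q$ outside the ball.
\end{proof}

\section{Convergence at time zero}\label{sec:conv}

\subsection{Almost everywhere convergence}

\begin{proof}[Proof of Theorem \ref{thmA}]
We proceed in three steps.

\smallskip
\textbf{Step 1.} \emph{The limit exists.}
Let $0<s<t\le t_0$. The distance $d_s(x,y)$ is the supremum of $u(x)-u(y)$ over smooth functions with $|\nabla u|_{\om_s}\le1$. Evolve such a function by the heat equation from time $s$ to time $t$. Proposition \ref{prop:key} and Corollary \ref{cor:key} give
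\begin{equation}\label{eq:mono}
d_s(x,y)\le d_t(x,y)+\delta_t(x)+\delta_t(y).
\end{equation}
Set $t_j=2^{-j}t_0$. Let $X_0$ be the set of points $x$ such that $\delta_{t_0}(x)<+\infty$ and such that, for each $j$, $x$ is a Lebesgue point of $\delta_{t_j}$ with value $\delta_{t_j}(x)$. It has full measure.

The function $\delta_t$ is non-decreasing in $t$, and $\delta_{t_j}$ is a tail of the series $\delta_{t_0}$. So $\delta_t(x)\to0$ for $x\in X_0$. By \eqref{eq:mono}, $\limsup_{s\to0}d_s\le\liminf_{t\to0}d_t$ on $X_0\times X_0$, and the left-hand side is finite. Thus $d_t$ converges there to a finite semi-distance $d_0$. By \eqref{eq:mono} with $t=t_0$ and dominated convergence, it also converges in $L^2$.

Letting $s\to0$ in \eqref{eq:mono} and averaging in $y$, we get $\limsup_{r\to0}\fint_{B(x,r)}d_0(x,\cdot)\le2\delta_{t_j}(x)$ for every $j$. Hence
\begin{equation}\label{eq:leb}
\lim_{r\to0}\fint_{B(x,r)}d_0(x,\cdot)=0\qquad\text{for all }x\in X_0 .
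\end{equation}

\smallskip
\textbf{Step 2.} \emph{$d_0\le d_T$.}
Fix $x,y\in X_0$ and $N>d_0(x,y)$. The functions $\min(d_t(y,\cdot),N)$ belong to $\cL(\om_t)$. By Lemma \ref{lem:closed}, their limit $u=\min(d_0(y,\cdot),N)$ belongs to $\cL(T)$. By \eqref{eq:leb} and the triangle inequality, $x$ and $y$ are Lebesgue points of $u$, with values $d_0(x,y)$ and $0$. So $d_0(x,y)\le d_T(x,y)$.

\smallskip
\textbf{Step 3.} \emph{$d_T\le d_0$.}
Let $u\in\cL(T)$, and let $u_t^\e$ solve the heat equation of the approximating flow with initial value $R_\e u$. Then $|u_t^\e|\le\|u\|_\infty$. By Lemma \ref{lem:reg}$(i)$, Proposition \ref{prop:key} and Corollary \ref{cor:key},
\[
|\nabla u_t^\e|_{\om_t^\e}\le1+o(1),\qquad\|u_t^\e-R_\e u\|_{L^2}\le C\sqrt{t|\log t|}
\]
as $\e\to0$. For fixed $t$ we have $\om_t^\e\to\om_t$ smoothly. A subsequence of $u^\e_t$ therefore converges uniformly to a function $u_t$ which is $1$-Lipschitz for $d_t$, and $\|u_t-u\|_{L^2}\le C\sqrt{t|\log t|}$.

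These norms are summable along $(t_j)$, so $u_{t_j}\to u$ almost everywhere. It follows that $u(x')-u(y')\le d_0(x',y')$ for almost every $(x',y')$. Assume that $x,y\in X_0$ are Lebesgue points of $u$. Averaging over $B(x,r)\times B(y,r)$ and using \eqref{eq:leb}, we obtain $u(x)-u(y)\le d_0(x,y)$.
\end{proof}

\subsection{Uniform convergence}
Here $\eta$ is arbitrary. Along the approximating flows, let $w^\e\ge0$ solve $\Box w^\e=V$ with $w_0^\e=0$, and set
\[
\kappa(t)=\limsup_{\e\to0}\ \sup_{X\times[0,t]}w^\e .
\]
If $\eta\ge0$, then $\kappa\equiv0$. The first two items of Theorem \ref{thmB} thus follow from the next statement and Corollary \ref{cor:key}$(ii)$.

\begin{prop}\label{prop:unif}
Assume that $\f$ has a modulus satisfying \eqref{M}, and that $\kappa(t)\to0$ as $t\to0$. Then the elements of $\cL(T)$ have continuous representatives, $d_T$ is a continuous semi-distance, and $d_t\to d_T$ uniformly. Moreover, for small $t$,
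\begin{equation}\label{eq:lower}
d_T\le\lambda(t)\,d_t+2\gamma(t),\qquad\text{where }\lambda(t)=(1-\kappa(t))^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $t$ be so small that $\kappa(t)<1/2$, and let $u\in\cL(T)$. We repeat Step 3 above, with $w=w^\e$ and Corollary \ref{cor:key}$(ii)$. We get a function $u_t$ which is $\lambda(t)$-Lipschitz for $d_t$, with $|u_t-u|\le\gamma(t)$ almost everywhere. Hence $u_t$ converges uniformly to a continuous representative of $u$. It follows that $d_T$ satisfies the triangle inequality and \eqref{eq:lower}.

Next, apply the argument leading to \eqref{eq:mono} to the approximating flows, and let $\e\to0$. For $0<s<t$ we obtain $d_s\le\lambda(t)d_t+2\gamma(t)$, and therefore
\[
|d_s(x,y)-d_s(x',y')|\le\lambda(t)\big(d_t(x,x')+d_t(y,y')\big)+4\gamma(t).
\]
Since $\gamma(t)\to0$, every sequence $(d_{s_j})$ with $s_j\to0$ is bounded and equicontinuous. Let $d_0$ be the uniform limit of a subsequence. By Lemma \ref{lem:closed}, $d_0(y,\cdot)\in\cL(T)$ for each $y$, so $d_0\le d_T$. The reverse inequality follows from \eqref{eq:lower}.
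\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
By \cite{Kol08}, an $L^p$ density with $p>1$ forces $\f$ to be H\"older continuous, so Theorem \ref{thmB} applies. Under \eqref{eq:class} the density lies in $L^p$ for some $p>1$, by the openness theorem \cite{Ber15}. The case of geometric singularities is Proposition \ref{prop:geom}.

Assume $\psi_+=0$. By construction \cite[Theorem 1.2]{GSS26}, $d_{\rm RCD}$ is the uniform limit of the distances of K\"ahler forms which converge weakly to $T$. Lemma \ref{lem:closed} then gives $d_{\rm RCD}\le d_T$. Conversely, for $\eta=0$ we have $d_T=\lim d_t\le d_{\rm RCD}$ by \cite[Theorem 1.4]{GSS26}.
\end{proof}

\section{Twisting forms of arbitrary sign}\label{sec:twist}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Proposition \ref{prop:unif}, it suffices to show that $\kappa(t)\to0$. We may assume $B>0$. Fix $0<\kappa_0<1/4$. Along an approximating flow, \eqref{eq:MA} and \eqref{eq:dotlow} give
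\begin{equation}\label{eq:boxphi}
\Box\f_t^\e=\dot\f_t^\e-n+\tr(\om_X+t\theta)\ge\tr(\om_X+t\theta)-C|\log t| .
\end{equation}

\smallskip
\emph{Case $(i)$.} By Proposition \ref{prop:unif} for $\eta=0$, the set $\bigcup_{\Lambda>0}\Lambda\cL(T)$ consists of continuous functions. It is an algebra which contains the constants, and it separates points since $d_T$ is a distance. By the Stone-Weierstrass theorem there are $\Lambda>0$ and $v\in\Lambda\cL(T)$ with $4B\|v-\f\|_\infty<\kappa_0$.

Let $v_t^\e$ solve the heat equation with initial value $R_\e v$. For small $\e$ we have $|\nabla v_0^\e|\le2\Lambda$ and $4B\|v_0^\e-\f_0^\e\|_\infty\le\kappa_0$. By \eqref{eq:boxphi}, $2B\,\Box(\f^\e-v^\e)\ge V-C|\log t|$. The maximum principle and Lemma \ref{lem:e} yield
\begin{align*}
w_t^\e&\le2B\big(\f_t^\e-v_t^\e+\|\f_0^\e-v_0^\e\|_\infty\big)+Ct|\log t|\\
&\le\kappa_0+CE(t)+2B\|v_t^\e-v_0^\e\|_\infty .
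\end{align*}
As long as $w^\e\le1/2$ on $X\times[0,t]$, Corollary \ref{cor:key}$(ii)$ bounds the last term by $4B\Lambda\gamma(t)$. Choose $t_1>0$ with $CE(t_1)+4B\Lambda\gamma(t_1)\le\kappa_0$. For $t\le t_1$, the bound $w^\e\le1/2$ on $X\times[0,t]$ then improves to $w^\e\le2\kappa_0<1/2$. Since $w^\e$ is continuous and $w_0^\e=0$, we get $w^\e\le2\kappa_0$ on $X\times[0,t_1]$. Thus $\kappa(t_1)\le2\kappa_0$.

\smallskip
\emph{Case $(ii)$.} We first construct $b>0$ and a smooth function $\phi$ such that
\begin{equation}\label{eq:strict}
\om_X+dd^c\phi\ge b\,\om_X,\qquad\|\phi-\f\|_\infty\le2\kappa_0b .
\end{equation}
Let $S$ be the finite exceptional set. There is a smooth function $\chi_1$ with $|\chi_1|\le\kappa_0$ and $dd^c\chi_1\ge\om_X$ on an open neighborhood $U$ of $S$. Indeed, near each point of $S$ one can take $\ell^2\chi_2(z/\ell)$, where $\ell$ is small and $\chi_2$ is compactly supported and equal to $C|z|^2$ near $0$.

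Lelong numbers are upper semicontinuous, so we can choose $\beta<\beta'<\alpha$ with $\nu(\psi,\cdot)<\beta$ on $X\setminus U$. Lemma \ref{lem:lelong}, Jensen's inequality and Lemma \ref{lem:reg}$(iii)$ show that the regularizations $T^r=\om_X+dd^c\f^r$ satisfy $T^r\ge cr^\beta\om_X$ on $X\setminus U$, for some $c>0$ and all small $r$. Moreover $|\f^r-\f|\le Cr^\alpha$. For small $r$, \eqref{eq:strict} therefore holds with $b=r^{\beta'}$ and $\phi=\f^r+b\chi_1$.

For $t$ so small that $t\theta\ge-\frac b2\om_X$, \eqref{eq:boxphi} and \eqref{eq:strict} give $\Box(\f^\e_t-\phi)\ge\frac b2\tr\om_X-C|\log t|$. As before, we obtain
\[
w_t^\e\le\frac{2B}b\big(2\|\f_0^\e-\phi\|_\infty+CE(t)\big).
\]
Hence $\limsup_{t\to0}\kappa(t)\le8B\kappa_0$.

\smallskip
In both cases $\kappa_0$ is arbitrarily small, which concludes the proof.
\end{proof}

\subsection{A counterexample}
In the example below, the shortest way to travel in one direction is to wind many times around small circles. A negative twist shrinks these circles by a definite factor in a very short time.

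\begin{proof}[Proof of Theorem \ref{thmE}]
Let $X=(\C/10\Z[i])^2$, with coordinates $x+i\xi$ and $y+i\zeta$. A convex function $U(x,y)$ with $10\Z^2$-periodic Hessian defines a semipositive form $dd^cU$ on $X$. The associated metric is given by the matrix $D^2U$, both in the directions $(x,y)$ and in the directions $(\xi,\zeta)$.

\smallskip
\textbf{Step 1.} \emph{The data.}
Set $q=x^2+(y-4)^2$. Let $\Theta$ be a smooth convex function which vanishes on $(-\infty,3.5^2]$, has positive derivative beyond, and equals $s+c_0$ for $s\ge16$. Let $\chi_3$ be a cut-off function equal to $1$ on $\{q\le3.6^2\}$ and supported in $\{q<3.9^2\}$. The function $x^2/y$ is convex for $y>0$, so $W=\Theta(q)+c\chi_3x^2/y$ is convex for small $c>0$.

The function $W-q-c_0$ is supported in $\{q\le16\}$. Let $p$ be its $10\Z^2$-periodization, and set
\[
U_*=\tfrac12x^2+q+c_0,\qquad U_0=U_*+p,\qquad T=dd^cU_0 .
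\]
Then $U_0-\frac12x^2$ is convex, so $T\ge dx\wedge d\xi$. Near the segment $\{0\}\times[1,7]$ we have
\[
U_0=P(x,y):=\frac{x^2}2+\frac{cx^2}y,\qquad\det D^2P=\frac{2cx^2}{y^3}.
\]
Let $A>0$ be a constant to be chosen. Let $h(y)$ be smooth and $10$-periodic, with $h=0$ on $[3,5]$ and $h=-A$ on $[\frac32,\frac52]\cup[\frac{11}2,\frac{13}2]$. Put
\[
\om_X=3\,dx\wedge d\xi+c'e^{-h(y)}dy\wedge d\zeta,
\]
where $c'>0$ is such that $\om_X$ is cohomologous to $dd^cU_*$, hence to $T$.

By uniqueness, the flow with $\eta=\Ric(\om_X)$ is invariant under translations in $(\xi,\zeta)$. So $\om_t=dd^cU_t$, where $U_t-U_0$ is periodic and tends uniformly to $0$ as $t\to 0$, and
\begin{equation}\label{eq:real}
\partial_tU=\log\det D^2U+h(y).
\end{equation}
For $t\le1$, the Hessian of $(1-t)U_0+tU_*$ is at least $\diag(1,t)$. Hence $(1-t)U_0+tU_*+t\log t-Ct$ is a subsolution for large $C$. This gives $U_t\ge U_0+t\log t-C_At$, where $C_A$ depends on $h$.

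\smallskip
\textbf{Step 2.} \emph{Barriers.}
For small $r>0$, set
\[
\widetilde U(x,y,t)=r^{-2}U_{r^2t}(rx,y)-2t\log r .
\]
This function also solves \eqref{eq:real}. On $[1,7]^2$ its initial value is $P$, and
\begin{equation}\label{eq:rough}
\widetilde U\ge P+t\log t-C_At\qquad\text{for }t\le1 .
\end{equation}
Below, $C_1>0$ denotes a large constant which depends neither on $A$ nor on $r$.

Let $j\in\{2,6\}$. On the square $\{|x-j|<\frac12,\ |y-j|<\frac12\}$, set $\Phi_1=-\log(1-4(x-j)^2)$, $\Phi_2=-\log(1-4(y-j)^2)$, and
\[
\overline S=P+t\,(2\Phi_1+2\Phi_2+C_1-A).
\]
Since $\Phi_k''\le16e^{2\Phi_k}$, we have $D^2\overline S\le C\diag(e^{2\Phi_1},e^{2\Phi_2})$ for $t\le1$. So $\overline S$ is a supersolution of \eqref{eq:real}. It tends to $+\infty$ on the boundary of the square when $t>0$. The maximum principle gives
\begin{equation}\label{eq:up}
\widetilde U(j,j,t)\le P(j,j)+t(C_1-A)\qquad\text{for }t\le1 .
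\end{equation}
On $[3,5]^2$ the function $P$ is uniformly convex and $h=0$. For some $\e_0>0$ depending only on $c$, the function
\[
\underline S=P-\e_0\big((x-4)^2+(y-4)^2\big)-C_1t
\]
is therefore a subsolution. Choose $\tau\in(0,1)$, independent of $r$, such that $t\log t-C_At\ge-\e_0$ on $(0,\tau]$. By \eqref{eq:rough}, $\underline S\le\widetilde U$ on the parabolic boundary of $[3,5]^2\times[0,\tau]$. Hence
\begin{equation}\label{eq:down}
\widetilde U(4,4,\tau)\ge P(4,4)-C_1\tau .
\end{equation}

\smallskip
\textbf{Step 3.} \emph{A shortcut.}
Take $A=2C_1+2$ and set $g(s)=\widetilde U(s,s,\tau)-s^2/2$. The function $P(s,s)-s^2/2=cs$ is linear, so \eqref{eq:up} and \eqref{eq:down} give
\[
g(2)+g(6)-2g(4)\le2\tau(2C_1-A)=-4\tau .
\]
Thus $g''(s_*)\le-\tau$ for some $s_*\in(2,6)$. Set $t=r^2\tau$ and $v=(1,1/r)$. The last inequality says that $D^2U_t(v,v)\le1-\tau$ at the point $(rs_*,s_*)$.

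The path $\sigma\mapsto(rs_*+i\sigma,\ s_*+i\sigma/r)$, $0\le\sigma\le1$, therefore has $\om_t$-length at most $\sqrt{1-\tau}$. On the other hand $u=\mathrm{dist}(\xi,10\Z)$ belongs to $\cL(T)$, because $du\wedge d^cu=dx\wedge d\xi\le T$. So the endpoints of the path are at $d_T$-distance at least $1$. Since $r$ is any small number,
\[
\sup_{X\times X}(d_T-d_t)\ge1-\sqrt{1-\tau}\qquad\text{for all small }t .
\]

Finally, $T^2$ has bounded density, so $d_t\le Cd_X^\alpha$ uniformly in $t$, for some $\alpha>0$, by \cite[Corollary 3.3]{DGGZ}. Any sequence $d_{t_j}$ with $t_j\to0$ thus has a subsequence which converges uniformly to a semi-distance $d_0$. We have $d_0\le d_T$ by Lemma \ref{lem:closed}, and $d_0\ne d_T$ by the above. The natural map $(X,d_T)\to(X,d_0)$ is then a $1$-Lipschitz surjection which does not preserve distances. A $1$-Lipschitz surjection of a compact metric space onto itself is an isometry \cite[Theorem 1.6.15]{BBI01}. Hence $(X,d_0)$ is not isometric to $(X,d_T)$.
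\end{proof}

\end{document}
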